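\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bvP}{{\check{\P}}}
\DeclareMathOperator{\Wr}{Wr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Invariant algebraic webs via a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32H50, Secondary: 14C21}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of the Dabija--Jonsson
  classification of algebraic webs invariant under a noninvertible
  endomorphism of the projective plane. A single Wronskian controls
  both the degree and the singularities of the defining curve.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a new proof of the classification, due to Dabija and
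Jonsson~\cite{DJ}, of the algebraic webs that an endomorphism of the
complex projective plane can preserve.

Throughout, $f:\P^2\to\P^2$ is holomorphic and noninvertible, and $C$
is a reduced curve in the dual plane $\bvP^2$. The lines of $\P^2$
parametrized by $C$ form an \emph{algebraic web}, which is called
\emph{invariant} when $f$ sends each of its lines to one of its lines.
The classification reads as follows.

\begin{thmA}
  An irreducible curve defining an invariant web is
  \begin{itemize}
  \item[(i)] a line,
  \item[(ii)] a smooth conic,
  \item[(iii)] a smooth cubic, or
  \item[(iv)] a nodal cubic.
  \end{itemize}
\end{thmA}

\begin{thmB}
  A reducible curve defining an invariant web consists of
  \begin{itemize}
  \item[(i)] two lines,
  \item[(ii)] three lines with no common point, or
  \item[(iii)] a smooth conic and a line transverse to it.
  \end{itemize}
\end{thmB}

We deduce both theorems from one statement with a weaker hypothesis.
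Say that a line \emph{stays straight} if its image under $f$ lies in
some line, not necessarily a line of the web.

\begin{thmC}
  If all lines in $C$ stay straight, then $\deg C\le3$ and every
  singular point of $C$ is a node.
\end{thmC}

The proof in~\cite{DJ} is dynamical. It studies the selfmap induced on
the normalization of $C$ and its totally invariant points, splits the
ramification divisor of $f$, bounds the degree of the dual curve, and
applies a Pl\"ucker formula. The reducible case is treated separately,
using the description of the maps in Theorem~A and the bound on the
number of totally invariant lines. Favre and Pereira~\cite{FP} later
treated webs whose leaves need not be lines, building on their
classification of invariant foliations.

A shortcut to the bound $\deg C\le3$ appears in the closing remark
of~\cite{DJ}, where it is credited to the referee: a map that keeps
four families of lines straight is projective. This fact goes back to
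Kasner~\cite{Kas}. We use the same idea, and include the short
classical computation as Lemma~\ref{l:four}. The degree bound does not
exclude a cuspidal cubic, a conic with a tangent line, or three
concurrent lines. Our contribution is Lemma~\ref{l:nodes}, which we
have not found in the literature: the lowest order term of the same
determinant excludes, in any degree, all singularities other than
nodes. As a result, none of the tools of the previous paragraph is
needed, and irreducibility plays no role.

Sections~\ref{sec:curves} and~\ref{sec:maps} fix notation, and
Section~\ref{sec:examples} recalls that all seven types occur.
Theorems~C and~A are proved in Section~\ref{sec:proof} and Theorem~B in
Section~\ref{sec:reducible}. Section~\ref{sec:critfin} is a supplement
on the critical finiteness observed in~\cite{DJ}. The theorems depend
on neither Section~\ref{sec:examples} nor Section~\ref{sec:critfin}.

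\section{Plane curves and binary forms}\label{sec:curves}

As $C$ is reduced, a generic line in $\bvP^2$ meets it in $\deg C$
distinct points. In other words, a generic point of $\P^2$ lies on
exactly $\deg C$ lines of the web.

Let $h(a,b)=0$ be a reduced equation of $C$ in affine coordinates
centered at a point $c\in C$. The \emph{tangent cone} at $c$ is the
nonzero homogeneous part $T$ of $h$ of lowest degree. The point $c$ is
smooth if $\deg T=1$, and is a \emph{node} if $\deg T=2$ and $T$ has
two distinct zeros in $\P^1$.

For forms $u_1,u_2,u_3\in\C[x,y]$ of the same degree, let
\begin{equation*}
  \Wr(u_1,u_2,u_3)
  =\det\Bigl(\frac{d^{i-1}}{dt^{i-1}}\,u_j(t,1)\Bigr)_{1\le i,j\le3}
  \in\C[t]
\end{equation*}
be their Wronskian. It is linear in each argument. We need two
standard facts.
\begin{itemize}
\item[(F1)]
  $\Wr(u_1,u_2,u_3)=0$ if and only if $u_1,u_2,u_3$ are linearly
  dependent.
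\item[(F2)]
  If $m_1,m_2,m_3\in\C[x,y]$ are pairwise nonproportional linear forms
  and $k\ge2$, then $m_1^k,m_2^k,m_3^k$ are linearly independent.
\end{itemize}
For the nontrivial direction of~(F1), replace independent polynomials
$u_j(t,1)$ by a monic basis of their span with distinct degrees $n_j$.
The coefficient of $t^{n_1+n_2+n_3-3}$ in the Wronskian is then the
Vandermonde determinant of the $n_j$. For~(F2), write
$m_3=\alpha m_1+\beta m_2$ with $\alpha\beta\ne0$, and note that the
monomial $m_1^{k-1}m_2$ occurs in $m_3^k$.

\section{Selfmaps of the plane and images of lines}\label{sec:maps}

Choose homogeneous coordinates in the source and in the target. The two
choices may be made independently, since this does not affect which
lines stay straight. Then $f=[P:Q:R]$ for forms $P,Q,R\in\C[x,y,z]$ of
the same degree $d\ge2$ with no common zero in $\P^2$. None of them is
identically zero, because the other two have a common zero.

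The lines $L_{a,b}=\{z=ax+by\}$ are those that miss $[0:0:1]$, and
$(a,b)$ are affine coordinates on $\bvP^2$. Writing $m=ax+by$, define
\begin{equation}\label{e:W}
  W(t,a,b)=\Wr\bigl(P(x,y,m),\,Q(x,y,m),\,R(x,y,m)\bigr)\in\C[t,a,b].
\end{equation}
A line stays straight exactly when the restrictions of $P,Q,R$ to it
are linearly dependent. So, by~(F1),
\begin{equation}\label{e:straight}
  L_{a,b}\ \text{stays straight}
  \quad\Longleftrightarrow\quad
  W(t,a,b)=0\ \text{for all $t$}.
\end{equation}

\section{Examples}\label{sec:examples}

The following maps realize the seven types. They are special cases of
those in~\cite[Sections~4 and~6]{DJ}, where the maps preserving each
web are described and the conic construction is attributed to Ueda.

\subsection{Lines}
The map $[x^2:y^2:z^2]$ preserves the pencil of lines through each
coordinate point. Taking one, two or three of these pencils gives
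types A(i), B(i) and B(ii).

\subsection{A conic}
The forms $\ell_t=x-ty+t^2z$ parametrize a smooth conic in $\bvP^2$.
The map $f=[x^2:y^2-2xz:z^2]$ satisfies
$\ell_{t^2}\circ f=\ell_t\ell_{-t}$, which gives A(ii). It also
preserves the pencil spanned by $x$ and $z$. This pencil meets the
conic at $t=0$ and $t=\infty$, which gives B(iii).

\subsection{A smooth cubic}
Give a smooth cubic $C$ its group law with origin at a flex. A point of
$\P^2$ is a line in $\bvP^2$, and intersecting it with $C$ identifies
$\P^2$ with the quotient of $\{c_1+c_2+c_3=0\}\subset C^3$ by
permutations. Multiplication by $2$ descends to a noninvertible selfmap
of $\P^2$ that sends the line $c$ to the line $2c$. This gives A(iii).

\subsection{A nodal cubic}
The forms $\ell_t=-t^2x+ty+(t^3-1)z$ parametrize the nodal cubic
$u^3+v^3=uvw$. The map $f=[x^2-2yz:y^2-2xz:z^2]$ satisfies
$\ell_{t^2}\circ f=-\ell_t\ell_{-t}$, which gives A(iv).

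\section{Proof of Theorems~C and~A}\label{sec:proof}

We state two lemmas, derive the theorems from them, and then prove the
lemmas. In both, $C\subset\bvP^2$ is an arbitrary reduced curve all of
whose lines stay straight.

\begin{lem}\label{l:nodes}
  Every singular point of $C$ is a node.
\end{lem}

\begin{lem}[Kasner]\label{l:four}
  If $\deg C\ge4$, then every line in $\P^2$ stays straight.
\end{lem}

If we had $\deg C\ge4$, then by Lemma~\ref{l:four} we could apply
Lemma~\ref{l:nodes} to any reduced curve in $\bvP^2$, for instance to a
cuspidal cubic. This is absurd. Hence $\deg C\le3$, and together with
Lemma~\ref{l:nodes} this proves Theorem~C.

The lines of an invariant web stay straight, so Theorem~C applies to
it. An irreducible curve of degree at most two is a line or a smooth
conic, and an irreducible cubic is smooth, nodal or cuspidal. As cusps
are excluded, Theorem~A follows.

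\begin{proof}[Proof of Lemma~\ref{l:nodes}]
  Fix $c\in C$. Choose coordinates so that $c$ is the line
  $L_{0,0}=\{z=0\}$ in the source, and its image lies in $\{z=0\}$ in
  the target. Then $R=z^kS$, where $1\le k\le d$ and $z\nmid S$.
  Let $P_0,Q_0,S_0\in\C[x,y]$ be the restrictions of $P,Q,S$ to $z=0$,
  so that $S_0\ne0$. Since $R$ vanishes on that line, $P_0$ and $Q_0$
  have no common zero in $\P^1$. Thus they span a two-dimensional
  space $V$, and
  \begin{equation}\label{e:coprime}
    \text{any two linearly independent forms in $V$ are coprime.}
  \end{equation}

  Expanding~\eqref{e:W} in powers of $(a,b)$ gives
  \begin{equation*}
    W=W_k+(\text{terms of degree $>k$ in $a,b$}),
    \qquad W_k=\Wr(P_0,Q_0,m^kS_0).
  \end{equation*}
  By~\eqref{e:straight}, the reduced equation $h(a,b)$ of $C$ divides
  $W$ in $\C[t,a,b]$. Comparing the terms of lowest degree in $(a,b)$,
  we see that the tangent cone $T$ divides $W_k$. (This holds
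  trivially if $W_k=0$.) It suffices to show that $T$ has neither a
  multiple zero nor three distinct zeros in $\P^1$.

  At a multiple zero $[a:b]$ of $T$, the derivatives
  \begin{equation*}
    \partial_aW_k=k\Wr(P_0,Q_0,xm^{k-1}S_0)
    \quad\text{and}\quad
    \partial_bW_k=k\Wr(P_0,Q_0,ym^{k-1}S_0)
  \end{equation*}
  vanish for all $t$. By~(F1), the independent forms $xm^{k-1}S_0$ and
  $ym^{k-1}S_0$ then lie in $V$. They share a factor of degree
  $d-1\ge1$, contradicting~\eqref{e:coprime}.

  Three distinct zeros of $T$ give pairwise nonproportional linear
  forms $m_1,m_2,m_3$ with $m_i^kS_0\in V$, again by~(F1).
  By~\eqref{e:coprime}, $S_0$ is constant, so $k=d\ge2$. Now~(F2)
  contradicts $\dim V=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:four}]
  Let $L$ be any line. Choose coordinates so that $[0:0:1]$ lies
  outside $L$ and on only finitely many lines of the web.
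  Put $F(t,z)=(P,Q,R)(t,1,z)$. By the chain rule,
  $W(t,a,b)=\Phi(t,at+b,a)$, where
  \begin{equation*}
    \Phi(t,z,a)
    =\det\bigl(F,\ F_t+aF_z,\ F_{tt}+2aF_{tz}+a^2F_{zz}\bigr)
  \end{equation*}
  has degree at most three in $a$. A generic point $[t:1:z]$ lies on
  at least four lines of the web, none of which contains $[0:0:1]$.
  They have the form $L_{a,z-at}$ for distinct values of $a$, and
  by~\eqref{e:straight} these values are roots of $\Phi(t,z,\cdot)$.
  Hence $\Phi=0$, so $W=0$ and $L$ stays straight.
\end{proof}

\section{The reducible case}\label{sec:reducible}

Let $C$ be reducible and define an invariant web. By Theorem~C it has
degree at most three, so it consists of two lines, of three lines, or
of a smooth conic and a line. Its singular points are nodes, so the
three lines are not concurrent, and the line is not tangent to the
conic. This proves Theorem~B.

\section{Critical finiteness}\label{sec:critfin}

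Dabija and Jonsson also note that in cases A(iii) and A(iv) the map $f$
is \emph{critically finite}: the forward images of its critical set all
lie in one algebraic curve. They obtain this from their analysis of the
ramification divisor. Since we have bypassed that analysis, we add a
direct argument.

\begin{prop}
  Let $C$ be an irreducible cubic defining an invariant web, and let
  $\Delta\subset\P^2$ be the curve of points lying on fewer than three
  lines of the web. Then $f$ maps both $\Delta$ and the critical set
  into $\Delta$. In particular, $f$ is critically finite.
\end{prop}

\begin{proof}
  As $C$ contains no line, no point of $\P^2$ lies on more than three
  lines of the web. We first check that $f^*L'$ is a sum of lines of
  the web for every $L'\in C$; this is the total invariance
  of~\cite[Section~3]{DJ}.

  All but finitely many $L'\in C$ contain a point $p'$ with $d^2$
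  preimages, none of them critical or in $\Delta$. The three lines of
  the web through such a preimage have distinct images, so one of them
  is mapped onto $L'$. A line mapped onto $L'$ covers it with degree
  $d$, so it contains at most $d$ preimages of $p'$. Hence at least $d$
  lines of the web are mapped onto $L'$, and they exhaust the divisor
  $f^*L'$, which has degree $d$. Sums of $d$ lines of the web form a
  compact set of divisors, so the claim extends to all $L'\in C$ by
  continuity.

  Now suppose $f(p)\notin\Delta$, and let $L'_1,L'_2,L'_3$ be the lines
  of the web through $f(p)$. Each $L'_i$ is the image of a line $L_i$
  of the web through $p$. The $L_i$ are distinct, so $p\notin\Delta$
  and no other line of the web contains $p$. In affine coordinates
  centered at $p$ and $f(p)$, choose linear equations $\ell_i$ of $L_i$
  and $\ell'_i$ of $L'_i$ with $\ell'_1+\ell'_2+\ell'_3=0$. Then
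  $\ell'_i\circ f=u_i\ell_i^{k_i}$ with $u_i(p)\ne0$ and $k_i\ge1$.
  For $k=\min k_i$, the terms of degree $k$ give
  \begin{equation*}
    \sum_{i:\,k_i=k}u_i(p)\,\ell_i^k=0.
  \end{equation*}
  Any two of the $\ell_i^k$ are independent, so all $k_i$ equal $k$,
  and then $k=1$ by~(F2). Thus $p$ is not critical.
\end{proof}

\end{document}
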